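\documentclass[nofootinbib,aps,prd,floatfix]{revtex4}
\usepackage{amsmath,amssymb,slashed}

\newcommand{\gq}{\mathbf{g}_q}
\newcommand{\gx}{\mathbf{g}_\chi}
\newcommand{\gl}{g_{\rm lim}}
\newcommand{\gs}{g_{\rm SM}}
\newcommand{\gd}{g_{\rm DM}}
\newcommand{\Tr}{{\rm Tr}\,}

\begin{document}

\title{Collider Limits on Dark Sectors with Any Number of Mediators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Jets plus missing energy searches are usually compared with direct detection in simplified models with one mediator, fixed couplings and a minimal width. We show that such limits extend to dark sectors with any number of $s$-channel mediators, with arbitrary mixing, interference and additional invisible decays. For narrow mediators above a given mass, and with a given sum of width-to-mass ratios, the allowed Dark Matter--nucleon cross section exceeds the single-mediator limit by at most a factor $25/16$. This corresponds to 11\% in the mass scale. The constant is optimal, and the worst case never requires more than two mediators. For arbitrary widths and given total couplings the factor is $9/4$, up to a contribution from the low-mass tails which we bound explicitly. These results hold for scalar, pseudo-scalar, vector and axial-vector mediators at any collider energy. For spin-1 mediators we also bound the leading-order signal by the $Z$+jet background, independently of the parton distributions. This gives numerical limits from LHC data and a projection for 100 TeV.
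\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Most of the matter in the universe is dark \cite{Planck}, and all the evidence for it is so far gravitational. If dark matter (DM) couples to quarks, it can scatter on nuclei in direct detection (DD) experiments, and it can be produced together with jets at hadron colliders. The two processes take place at very different momentum transfers, so comparing them requires a description of the fields that carry the interaction.

Harris, Khoze, Spannowsky and Williams \cite{HKSW} made this comparison for the LHC and for a 100 TeV Future Circular Collider (FCC), using simplified models with four types of mediator. For unit couplings they found that the FCC reaches masses of nearly 13 TeV for spin-1 mediators and 4--5 TeV for spin-0 mediators. For axial-vector and scalar mediators they also found regions in which it goes beyond the neutrino wall of DD experiments. ATLAS and CMS have since set limits in the same framework \cite{ATLAS,CMS}, using the benchmark couplings of Ref.~\cite{DMWG}.

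All of these contours assume a single mediator with its minimal width. Complete models often contain several mediators \cite{Duerr}, and their interference can reduce the collider signal \cite{KoLi}. One may therefore ask whether a larger dark sector can keep its DD cross section while hiding from a collider.

The closest earlier result is due to Frandsen et al.\ \cite{Frandsen}, who bounded the DD cross section by the mono-jet limit and the total width of one narrow mediator. Refs.~\cite{JN,Albert} rescale single-mediator limits to other couplings. Contact-operator limits restricted to events below a cutoff \cite{RWZ} do cover any number of mediators, but they discard the resonant signal. Bae, Jung and Park \cite{BJP} expressed the signal of a general dark sector through its spectral density, and we use their decomposition. We are not aware of an earlier bound that keeps the resonant signal and applies to a general set of interfering mediators.

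\medskip

We consider any number of mediators $\phi_i$ of one of the four types in Ref.~\cite{HKSW},
\begin{equation}
\label{eq:L}
\mathcal{L}\supset-\sum_i\phi_i\Big(g_{q,i}\sum_q y_q\,\bar q\,\mathcal{O}q+g_{\chi,i}\,\bar\chi\,\mathcal{O}\chi\Big)+\mathcal{L}_{\rm dark}\,,
\qquad
\mathcal{O}=1,\ i\gamma^5,\ \gamma^\mu,\ \gamma^\mu\gamma^5\,.
\end{equation}
Here $\chi$ is a Dirac fermion of mass $m_{\rm DM}$. The factor $y_q$ is $m_q/(246~{\rm GeV})$ for spin 0 and $1$ for spin 1. The term $\mathcal{L}_{\rm dark}$ contains the mediator mass matrix and couplings to any further dark states that escape the detector. We collect the couplings into real vectors $\gq$ and $\gx$.

A single mediator of mass $M$ has partial widths $\Gamma_{q\bar q}=M\,a(M^2)\,g_q^2$ and $\Gamma_{\chi\bar\chi}=M\,b(M^2)\,g_\chi^2$. For the four types in the order above,
\begin{equation}
\label{eq:b}
b(s)=\frac{\beta^3}{8\pi}\,,\quad \frac{\beta}{8\pi}\,,\quad \frac{\beta}{12\pi}\Big(1+\frac{2m_{\rm DM}^2}{s}\Big)\,,\quad \frac{\beta^3}{12\pi}\,,
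\qquad \beta=\sqrt{1-\frac{4m_{\rm DM}^2}{s}}\,.
\end{equation}
The function $a(s)$ is the same expression evaluated with $m_q$, multiplied by $3y_q^2$ and summed over the open flavours. For spin 1 and light fermions, $b=1/(12\pi)$ and $a=18b$.

We show that the sectors \eqref{eq:L} cannot hide. Once the lightest mediator mass and the total strength of the couplings are specified, the single-mediator limit on the DD cross section holds up to a universal factor. The factor is $25/16$ for narrow mediators, Eq.~\eqref{eq:main}. For arbitrary widths it is $9/4$, plus controlled tail terms, Eq.~\eqref{eq:broad}. The work is analytic and uses no simulation.

Section~\ref{sec:setup} sets up the collider and DD observables. The bounds and their numerical consequences are derived in section~\ref{sec:results}, and we conclude in section~\ref{sec:conc}.

\section{Theoretical and experimental setup}
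\label{sec:setup}

\subsection{Mediator propagator and signal rate}
\label{sec:prop}

As is usual in simplified models, we keep $s$-channel exchange with a resummed propagator and neglect vertex and box corrections. For spin 1 only the transverse part of the propagator is needed. It is the symmetric matrix
\begin{equation}
\label{eq:D}
D(s)=\big[\mathcal{M}^2-s-\Pi(s)\big]^{-1}\,,\qquad {\rm Im}\,\Pi=W_{\rm vis}+W_\chi+W_x\,,
\end{equation}
where
\begin{equation}
\label{eq:W}
W_{\rm vis}=s\,a(s)\,\gq\gq^T\,,\qquad W_\chi=s\,b(s)\,\gx\gx^T\,.
\end{equation}
The further dark states enter through $W_x(s)$, an arbitrary real positive semi-definite matrix. We write $W_{\rm inv}=W_\chi+W_x$.

We assume that the theory has no ghosts or tachyons, so that canonically normalised mediators obey the K\"all\'en--Lehmann representation
\begin{equation}
\label{eq:KL}
D(t)=\int_0^\infty\frac{\rho(s)\,ds}{s-t}\,,\qquad \int_0^\infty\rho(s)\,ds=\mathbf{1}\,,\qquad
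\rho=\frac1\pi\,D^\dagger\,({\rm Im}\,\Pi)\,D\,.
\end{equation}
A stable mediator cannot couple to the quarks and drops out. The density splits into two positive semi-definite parts, $\rho^{\rm vis}=D^\dagger W_{\rm vis}D/\pi$ and $\rho^{\rm inv}=D^\dagger W_{\rm inv}D/\pi$. Subscripts denote contraction with the coupling vectors, for example $\rho_{q\chi}=\gq^T\rho\,\gx$.

Consider a signal region with an upper limit $N_{95}$ on the number of signal events. Let $K(s)$ be the yield for an invisible on-shell mediator of mass $\sqrt s$ and unit quark coupling. Then $\gl^2(s)=N_{95}/K(s)$ is the familiar limit on $g_q^2\,{\rm BR}_{\rm inv}$. Summing over dark final states at fixed invariant mass gives \cite{BJP}
\begin{equation}
\label{eq:r}
r\equiv\frac{N_{\rm signal}}{N_{95}}=\int_0^\infty ds\,\frac{\rho^{\rm inv}_{qq}(s)}{\gl^2(s)}\,,
\end{equation}
and the model is excluded if $r>1$. All QCD and detector effects are contained in $\gl$.

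The signal region may be replaced by any sum of bins with non-negative weights, provided the same weights are used for every $s$. A shape fit whose weights change with the mediator mass must first be frozen at one mass.

\subsection{Signal and background}
\label{sec:kernel}

Any simulated $\gl$ can be used in what follows. For spin-1 mediators it can also be bounded analytically, because the signal and the $Z$+jet background arise from the same diagrams.

Take the signal region $\slashed{E}_T>p$, and for a mediator of mass $M$ define $p'$ by $M^2=4p'(p'-p)$. Let $N_Z(p')$ be the number of $Z(\nu\bar\nu)$+jet events with $\slashed{E}_T>p'$. At leading order, for any parton distributions and for $p'\le 12p/7$,
\begin{equation}
\label{eq:glim}
\gl^2(M^2)\le\frac{4\kappa}{3}\,\frac{N_{95}}{N_Z(p')}\,,\qquad
\kappa=\sqrt2\,G_FM_Z^2\,\max_q\,(v_q^2+a_q^2)\;{\rm BR}(Z\to\nu\bar\nu)<0.0102\,.
\end{equation}
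Here $v_q=T_3-2Q\sin^2\theta_W$ and $a_q=T_3$. We neglect $M_Z$ against $p$, choose the QCD scales as functions of $\hat s$ alone, and take the remaining cuts to be equally efficient for the two processes.

To derive Eq.~\eqref{eq:glim}, set $z=M^2/\hat s$. The cut restricts the scattering angle to $|\cos\theta|<\xi$, where $\xi^2=1-4p^2/[\hat s(1-z)^2]$. The squared amplitudes \cite{ESW} are proportional to $(\hat t^2+\hat u^2+2M^2\hat s)/(\hat t\hat u)$ for $q\bar q$ and to $-(\hat s^2+\hat u^2+2M^2\hat t)/(\hat s\hat u)$ for $qg$. Up to factors independent of $M$, they integrate to
\begin{equation}
H_{q\bar q}=\frac{1+z^2}{1-z}\,L(\xi)-(1-z)\,\xi\,,\qquad
H_{qg}=(1-2z+2z^2)\,L(\xi)+\tfrac12(1-z)(1+3z)\,\xi\,,
\end{equation}
with $L(\xi)=\ln[(1+\xi)/(1-\xi)]$.

We compare these with a massless boson and the cut $p'$ at the same $\hat s$. Write $\tau=4p'^2/\hat s\le1$ and $z_0=1-p/p'\le5/12$, so that $z=z_0\tau$. The massless boson has $\xi_0^2=1-\tau$, and direct substitution gives
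\begin{equation}
\xi=\lambda\,\xi_0\,,\qquad \lambda=\frac{\sqrt{1-z_0^2\tau}}{1-z}\ge1\,.
\end{equation}
Since $L(\xi)-\xi$ is increasing, $H_{q\bar q}\ge L(\xi_0)-\xi_0$, which is the massless value. In the $qg$ channel, convexity gives $L(\lambda\xi_0)\ge\lambda L(\xi_0)$, and $(1-z)(1+3z)\ge1-2z+2z^2$ for $z\le4/5$. The ratio to the massless value is therefore at least
\begin{equation}
\lambda\,(1-2z+2z^2)\ge\sqrt{1-z_0^2}\,\Big[2(1-z)+\frac1{1-z}-2\Big]\ge\frac{\sqrt{119}}{12}\,(2\sqrt2-2)>\frac34\,.
\end{equation}
These inequalities hold at each $\hat s$, so they survive the convolution with the parton distributions. Bounding the $Z$ couplings by their largest value gives Eq.~\eqref{eq:glim}.

For $p=700$ GeV the ATLAS search with 139 fb$^{-1}$ \cite{ATLAS} limits the visible cross section to 4.1 fb, which we round up to $N_{95}=600$. Its predicted backgrounds above $700,800,\dots,1200$ GeV are about 7070, 3180, 1560, 720, 407 and 223 events. All exceed $7000\,(p/p')^{6.5}$, and we use this power law between the thresholds. The $Z(\nu\bar\nu)$ share rises from 58\% at 200 GeV to 70\% at 1200 GeV \cite{Guler}, and we take 60\%. With these inputs,
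\begin{equation}
\label{eq:gnum}
\gl(M^2)\le0.045\,\Big(\frac{p'}{p}\Big)^{3.25}\qquad{\rm for}\quad M^2\le2.4~{\rm TeV}^2\,.
\end{equation}

\subsection{Direct and indirect detection limits}
\label{sec:dd}

The amplitude connecting quarks to DM is $F(s)=\gq^TD(s)\,\gx$. Nuclear scattering measures
\begin{equation}
\label{eq:C}
C\equiv F(0)=\int_0^\infty\frac{ds}{s}\,\rho_{q\chi}(s)\,,
\end{equation}
which at tree level is $\sum_i g_{q,i}\,g_{\chi,i}/M_i^2$. Every scattering cross section is proportional to $C^2$. In the normalisation of Ref.~\cite{HKSW},
\begin{equation}
\label{eq:sigma}
\sigma^V_{\chi p}=\frac9\pi\,m_r^2\,C^2\,,\qquad \sigma^A_{\chi p}=\frac3\pi\,(0.43)^2\,m_r^2\,C^2\,,
\end{equation}
where $m_r$ is the DM--proton reduced mass.

We compare a general sector with a reference model. This is one narrow mediator of mass $\sqrt s$, with couplings $\gs$, $\gd$ and minimal width. The search limits its signal strength to
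\begin{equation}
\label{eq:mu}
\mu(s)=\gl^2\;\frac{a\gs^2+b\gd^2}{b\,\gs^2\gd^2}\,,
\end{equation}
which is the narrow-width counterpart of the quantity $\mu$ in Ref.~\cite{HKSW}. The reference model has amplitude $v$, and the search, at fixed width, limits the amplitude to $u$, where
\begin{equation}
\label{eq:uv}
v(s)=\frac{\gs\gd}{s}\,,\qquad u(s)=v(s)\sqrt{\mu(s)}\,.
\end{equation}
The single-mediator limit for masses above $M_0>2m_{\rm DM}$ is then
\begin{equation}
\label{eq:C1}
C_1(M_0)=\sup_{s\ge M_0^2}\,\min\{u(s),v(s)\}\,,
\end{equation}
and we call the corresponding cross section $\sigma_1$. Let $M_*$ be the mass reach, $\mu(M_*^2)=1$. If $\mu(s)\le s^2/M_*^4$ between $M_0$ and $M_*$, then $C_1=\gs\gd/M_*^2$. This is the usual fixed-coupling contour in the DD plane.

It is useful to fix the ratio $\gamma=\Gamma/M$ and choose the reference couplings with equal partial widths, $a\gs^2=b\gd^2=\gamma/2$. Then
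\begin{equation}
\label{eq:uvg}
u(s)=\frac{\gl}{s}\sqrt{\frac\gamma b}\,,\qquad v(s)=\frac{\gamma}{2s\sqrt{ab}}\,,
\end{equation}
and $u$ is the bound of Ref.~\cite{Frandsen}. A single mediator with minimal width $\gamma M$ has $C^2=r\,u^2$, and varying the ratio of its couplings gives every $|C|$ up to $v$. Hence $C_1$ is exactly the largest amplitude allowed for one narrow mediator with $M\ge M_0$ and $\Gamma/M\le\gamma$. The LHC benchmark $\gs=1/4$, $\gd=1$ has $\gamma=5.6\%$ and nearly equal partial widths.

For pseudo-scalar mediators the relevant comparison is with indirect detection, where annihilation at rest measures $F(4m_{\rm DM}^2)$. Our narrow-width results carry over to this amplitude if $1/s$ is replaced by $1/(s-4m_{\rm DM}^2)$ in $u$ and $v$.

\section{Results}
\label{sec:results}

We begin with narrow mediators, using the form of the narrow-width approximation that retains interference \cite{Cacciapaglia,Fuchs}. Here we may also allow any additional visible decays, so that $W_{\rm vis}\ge s\,a\,\gq\gq^T$. Suppose that all mediators have mass at least $M_0$ and that
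\begin{equation}
\label{eq:budget}
\sum_i\frac{\Gamma_i^{\rm vis}+\Gamma_i^{\chi\bar\chi}}{M_i}\le\gamma\,.
\end{equation}
Decays into other dark states do not count towards this sum. With $C_1$ computed from Eq.~\eqref{eq:uvg}, we find
\begin{equation}
\label{eq:main}
\boxed{\;|C|\le\Big(1+\frac r4\Big)\,C_1(M_0)\,,\qquad\text{so that}\qquad \sigma_{\chi p}\le\frac{25}{16}\,\sigma_1\quad\text{if } r\le1\,.\;}
\end{equation}
In terms of the scale $|C|^{-1/2}$, the single-mediator reach is reduced by at most 11\%.

To derive this, group the mediators into clusters, such that different clusters do not overlap. Within a cluster of mass $\sqrt{s_c}$ the splittings may be comparable to the widths or smaller, and the mixing is arbitrary. The self-energy is constant across a cluster, so
\begin{equation}
D(s)=(A-s)^{-1}\,,\qquad A=H-iW\,,\qquad W=W_{\rm vis}+W_{\rm inv}\,,
\end{equation}
with $H$ real and symmetric. The cluster contributes to the amplitude, the signal and the sum \eqref{eq:budget} the amounts
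\begin{equation}
C_c=\frac{\gq\cdot\gx}{s_c}\,,\qquad r_c=\frac{\gq^TP\,\gq}{\gl^2(s_c)}\,,\qquad \gamma_c=\frac{\Tr(W_{\rm vis}+W_\chi)}{s_c}\,,
\end{equation}
where the vectors are restricted to the cluster and
\begin{equation}
P=\frac1\pi\int_{-\infty}^{\infty}ds\;D^\dagger W_{\rm inv}D
\end{equation}
is the matrix version of the invisible branching ratio. The key step is the inequality
\begin{equation}
\label{eq:key}
(\gq\cdot\gx)^2\le\frac{\gamma_c}{b}\;\gq^TP\,\gq\,.
\end{equation}
It is an equality for one mediator with minimal width. It says that interference cannot lower the signal, at given $C_c$ and $\gamma_c$, below that of a single resonance.

We prove Eq.~\eqref{eq:key} using the Lyapunov equation for a Gramian, a standard tool of linear control theory \cite{ZDG}. An eigenvector of $A$ with a real eigenvalue is annihilated by $W$. It is then orthogonal to both coupling vectors and can be removed. All remaining eigenvalues lie in the lower half-plane, and $P$ depends continuously on $W_x$. We may therefore add $\epsilon\mathbf{1}$ to $W_x$, which makes $P$ positive definite, and take $\epsilon\to0$ at the end.

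Closing the contour in the upper half-plane gives $\int D\,ds=i\pi\mathbf{1}$, as a principal value at infinity. Since $D^\dagger WD=(D-D^\dagger)/2i$ and $W_{\rm inv}\le W$, it follows that $P\le\mathbf{1}$. Next we integrate the identity
\begin{equation}
A^\dagger\,(D^\dagger W_{\rm inv}D)-(D^\dagger W_{\rm inv}D)\,A=W_{\rm inv}D-D^\dagger W_{\rm inv}
\end{equation}
over $s$, which gives $A^\dagger P-PA=2iW_{\rm inv}$. Multiplying by $P^{-1}$ and taking the trace eliminates $H$,
\begin{equation}
\Tr(P^{-1}W_{\rm inv})=\Tr W\,.
\end{equation}
Because $P^{-1}\ge\mathbf{1}$,
\begin{equation}
s_c\,b\;\gx^TP^{-1}\gx=\Tr W-\Tr(P^{-1}W_x)\le\Tr W-\Tr W_x=s_c\,\gamma_c\,.
\end{equation}
The Cauchy--Schwarz inequality $(\gq\cdot\gx)^2\le(\gq^TP\,\gq)(\gx^TP^{-1}\gx)$ now gives Eq.~\eqref{eq:key}.

We also have $2\sqrt{ab}\,|\gq\cdot\gx|\le a|\gq|^2+b|\gx|^2\le\gamma_c$. With $x_c=\gamma_c/\gamma$, every cluster therefore obeys
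\begin{equation}
\label{eq:cluster}
|C_c|\le\min\big\{u(s_c)\sqrt{r_cx_c}\,,\;v(s_c)\,x_c\big\}\,.
\end{equation}
For any $\Lambda>0$ we have $u\sqrt{r_cx_c}\le\Lambda r_c/4+x_cu^2/\Lambda$. Summing over clusters, with $\sum r_c=r$ and $\sum x_c\le1$, gives
\begin{equation}
\label{eq:Lambda}
|C|\le\frac{\Lambda\,r}{4}+\sup_{s\ge M_0^2}\min\Big\{\frac{u^2(s)}{\Lambda}\,,\;v(s)\Big\}\,.
\end{equation}
At each $s$ either $u\le C_1$ or $v\le C_1$. Choosing $\Lambda=C_1$ thus proves Eq.~\eqref{eq:main}.

\medskip

The factor $25/16$ cannot be lowered without further information about the search. Take $a$ and $b$ constant, and let $K(s)$ be constant below some $s_2\ge2M_0^2$ and zero from $s_2$ on. Normalise it so that $u(M_0^2)=v(s_2)$, in which case both equal $C_1$. Place one mediator at $M_0$, with $\Gamma/M=\gamma/4$ and $r=1$. It contributes $C_1/2$, which is attainable because $v(M_0^2)/4\ge C_1/2$. Place a second at $\sqrt{s_2}$, with $\Gamma/M=3\gamma/4$ and equal partial widths. It contributes $3C_1/4$ and no signal. The total is $5C_1/4$.

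For any given search, the exact limit over all narrow sectors follows from a scan over two mediators. By Eq.~\eqref{eq:cluster}, each cluster can be replaced by one minimal-width mediator with the same $\gamma_c$, with amplitude $+|C_c|$ and with no larger signal. Multiplying both couplings of this mediator by $\sqrt{t_c}$ multiplies all three quantities by $t_c$. Maximising $C$ over $t_c\ge0$ is then a linear programme with two constraints, Eq.~\eqref{eq:budget} and $r\le1$. It has an optimal solution with at most two non-zero $t_c$.

We can also compare with truncated contact limits \cite{RWZ}. Setting $F=C$ below $M_0$ and discarding heavier dark pairs gives $\rho^{\rm inv}_{qq}\ge s\,b\,C^2/\pi$. For constant $\gl$ and $b$, Eq.~\eqref{eq:r} then yields $C^2\le2\pi\gl^2/(bM_0^4)$. This is larger than $u^2(M_0^2)$ by $2\pi/\gamma$, a factor of about 110 for $\gamma=5.6\%$.

\medskip

We now drop the narrow-width approximation. We return to $W_{\rm vis}$ as in Eq.~\eqref{eq:W}, and allow $W_x(s)$ any size and any energy dependence. Choose reference couplings, not necessarily with equal partial widths, such that
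\begin{equation}
\label{eq:budget2}
\sum_i g_{q,i}^2\le\gs^2\,,\qquad \sum_i g_{\chi,i}^2\le\gd^2\,.
\end{equation}
The choice $\gs=\gd=1$ corresponds to Ref.~\cite{HKSW}. By Eq.~\eqref{eq:KL}, the averaged line shape
\begin{equation}
\nu(s)=\frac12\Big(\frac{\rho_{qq}}{\gs^2}+\frac{\rho_{\chi\chi}}{\gd^2}\Big)
\end{equation}
satisfies $\int\nu\,ds\le1$. For any $s_1\ge s_0>4m_{\rm DM}^2$, with $C_1=C_1(\sqrt{s_1})$, we find
\begin{equation}
\label{eq:broad}
\boxed{\;|C|\le\Big(1+\frac r2+\eta\Big)\,C_1+|C_0|\,,\;}
\qquad
\eta=\int_{s_0}^{s_1}\!ds\,\nu\,\frac{u^2}{C_1^2}\,,\qquad C_0=\int_0^{s_0}\frac{ds}{s}\,\rho_{q\chi}\,.
\end{equation}
The terms $\eta$ and $C_0$ involve only the part of the line shape below $s_1$. Apart from them, a sector which is not excluded has $\sigma_{\chi p}\le\frac94\sigma_1$, a loss of 18\% in the mass scale.

The difficulty is that $C$ also receives a contribution from visible intermediate states, which the search does not count. It is controlled by the symmetry of $D$, which relates $\chi\bar\chi\to q\bar q$ to $q\bar q\to\chi\bar\chi$:
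\begin{equation}
b\,\rho^{\rm vis}_{\chi\chi}=\frac{s\,a\,b}{\pi}\,|F|^2=\frac a\pi\,\gq^TD^\dagger W_\chi D\,\gq\le a\,\rho^{\rm inv}_{qq}\,.
\end{equation}
Applying the Cauchy--Schwarz inequality to $\rho^{\rm inv}$ and $\rho^{\rm vis}$ separately, and then once more to the sum, gives
\begin{align}
|\rho_{q\chi}|&\le\sqrt{\rho^{\rm inv}_{qq}\,\rho^{\rm inv}_{\chi\chi}}+\sqrt{\rho^{\rm vis}_{qq}\,\rho^{\rm vis}_{\chi\chi}}
\le\sqrt{\frac{\rho^{\rm inv}_{qq}}{b}}\,\Big(\sqrt{b\,\rho_{\chi\chi}}+\sqrt{a\,\rho_{qq}}\Big)\nonumber\\
&\le\sqrt{\frac{\rho^{\rm inv}_{qq}}{b}}\;\sqrt{a\gs^2+b\gd^2}\;\sqrt{2\nu}\,.
\end{align}
By Eqs.~\eqref{eq:mu} and \eqref{eq:uv}, this means
\begin{equation}
\label{eq:pt1}
\frac{|\rho_{q\chi}|}{s}\le u\,\sqrt{\frac{2\nu\,\rho^{\rm inv}_{qq}}{\gl^2}}\le\frac{C_1}{2}\,\frac{\rho^{\rm inv}_{qq}}{\gl^2}+\frac{u^2}{C_1}\,\nu\,.
\end{equation}
Positivity of $\rho$ itself gives a second bound,
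\begin{equation}
\label{eq:pt2}
\frac{|\rho_{q\chi}|}{s}\le\frac{\sqrt{\rho_{qq}\,\rho_{\chi\chi}}}{s}\le v\,\nu\,.
\end{equation}
We use Eq.~\eqref{eq:pt1} between $s_0$ and $s_1$, and above $s_1$ wherever $u\le C_1$. At all other $s\ge s_1$ we have $v\le C_1$ and use Eq.~\eqref{eq:pt2}. Integrating, with Eqs.~\eqref{eq:r} and \eqref{eq:C}, proves Eq.~\eqref{eq:broad}.

To bound the tail terms, take $s_1=M_0^2/2$ and $s_0=M_0^2/20$. Suppose that below $s_1$ the running masses exceed $M_0$ and the running widths are bounded,
\begin{equation}
\mathcal{M}^2-{\rm Re}\,\Pi(s)\ge M_0^2\,,\qquad {\rm Im}\,\Pi(s)\le\gamma_{\rm tot}\,s\,.
\end{equation}
Then $\|D\|\le1/(M_0^2-s)$, and hence $\nu\le\gamma_{\rm tot}\,s/[\pi(M_0^2-s)^2]$. Suppose also that the reference model is excluded at $s_1$, and that $s\,u(s)$ does not decrease between $s_0$ and $s_1$. The latter holds for light DM and a falling $K(s)$. Then $u\le C_1s_1/s$ in this range, and
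\begin{equation}
\label{eq:tails}
\eta\le\frac{\gamma_{\rm tot}}{4\pi}\int_{1/20}^{1/2}\frac{dx}{x(1-x)^2}<0.31\,\gamma_{\rm tot}\,,\qquad
|C_0|\le\frac{\gamma_{\rm tot}\,\gs\gd}{19\pi M_0^2}\le\frac{\gamma_{\rm tot}\,C_1}{38\pi\sqrt{\mu(s_1)}}\,.
\end{equation}
The bound on $C_0$ uses Eq.~\eqref{eq:pt2} and $C_1\ge u(s_1)$. For $\mu(s_1)\ge10^{-2}$ and $r\le1$ we obtain
\begin{equation}
|C|\le\Big(\frac32+0.4\,\gamma_{\rm tot}\Big)\,C_1(M_0/\sqrt2)\,.
\end{equation}
The coefficient is 1.7 at $\gamma_{\rm tot}=1/2$, the largest width considered in Ref.~\cite{HKSW}, and the bound remains valid for larger widths.

\medskip

Finally we evaluate the narrow-width bound for spin-1 mediators and light DM, with the benchmark value $\gamma=17/(96\pi)=5.6\%$. Suppose that $u\le U$ between $M_0^2$ and some $s_2$, and that $v\le V$ above $s_2$. Taking $\Lambda=2U$ or $\Lambda=U^2/V$ in Eq.~\eqref{eq:Lambda} gives, for $r\le1$,
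\begin{equation}
\label{eq:UV}
|C|\le\begin{cases}U\,, & U\ge2V\,,\\[2pt] V+U^2/(4V)\,, & U<2V\,.\end{cases}
\end{equation}
In the first case the additional mediators cost nothing.

We take $s_2=2.4~{\rm TeV}^2$, so that $V=1.04\times10^{-7}~{\rm GeV}^{-2}$. By Eq.~\eqref{eq:gnum}, the bound on $u$ is proportional to $w^{2.25}/(w-1)$ with $w=p'/p$. This decreases for $w<1.8$, which covers the whole range, so $U$ is its value at $M_0$. The resulting limits are listed in Table~\ref{tab:limits}.

\begin{table}[h]
\begin{ruledtabular}
\begin{tabular}{ccccc|cc}
\multicolumn{5}{c|}{13 TeV, 139 fb$^{-1}$}&\multicolumn{2}{c}{100 TeV, projected}\\
$M_0$ [TeV]&$\gl(M_0^2)$&$|C|$ [GeV$^{-2}$]&$\sigma^A_{\chi p}$ [cm$^2$]&no search [cm$^2$]&$M_0$ [TeV]&$\sigma^A_{\chi p}$ [cm$^2$]\\
\hline
0.25&0.050&$1.16\times10^{-6}$&$8.1\times10^{-41}$&$9.7\times10^{-40}$&1.9&$2.3\times10^{-44}$\\
0.5&0.064&$3.73\times10^{-7}$&$8.4\times10^{-42}$&$6.1\times10^{-41}$&3.8&$2.4\times10^{-45}$\\
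1.0&0.126&$1.85\times10^{-7}$&$2.1\times10^{-42}$&$3.8\times10^{-42}$&7.7&$5.9\times10^{-46}$\\
\end{tabular}
\end{ruledtabular}
\caption{Upper limits for any number of narrow axial-vector mediators heavier than $M_0$, with $\gamma=5.6\%$, $m_{\rm DM}\ll M_0$ and $m_r=m_p$. The column ``no search'' is the bound on $\sigma^A_{\chi p}$ from Eq.~\eqref{eq:budget} alone. For vector mediators the cross sections are 16 times larger.}
\label{tab:limits}
\end{table}

The last two columns are a projection. They assume that at equal $p/\sqrt{s_{pp}}$ the FCC has the same ratio $N_{95}/N_Z$ and the same background shape as ATLAS. All masses then scale by $100/13$, and the limits on the cross section by $(13/100)^4$. Without scaling violations, 8 ab$^{-1}$ would reproduce the ATLAS event numbers, compared with a planned 30 ab$^{-1}$ \cite{FCC}.

The axial-vector reach of 13 TeV in Ref.~\cite{HKSW} corresponds to $\sigma^A_{\chi p}\simeq2\times10^{-45}$ cm$^2$, which was found there to lie beyond the neutrino wall. That contour is for one mediator with unit couplings and 1 ab$^{-1}$. Our projection, with its larger luminosity, reaches the same level for every narrow sector with $\gamma\le5.6\%$ and no mediator below about 4 TeV.

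\section{Conclusions}
\label{sec:conc}

We have extended collider limits on the DM--nucleon cross section from one mediator to any number, for all four mediator types. For narrow mediators, interference never weakens the limit, two mediators are the worst case, and the loss is at most the optimal factor $25/16$. For arbitrary widths the loss is $9/4$, up to the tail terms bounded in Eq.~\eqref{eq:tails}. We do not claim that this second constant is optimal.

The gain over earlier work is in the class of theories excluded, and we have not increased the simulated reach for a single mediator. The bounds require a lower limit on the mediator masses and an upper limit on the total width or couplings. The single-mediator limit already depends on both. The numbers in Table~\ref{tab:limits} also rest on the leading-order estimate \eqref{eq:glim} and on a single counting region, so a simulated $\gl$ should strengthen them.

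The only experimental input needed is the on-shell limit $\gl(M^2)$ for a fixed signal region. If this curve is published, each search at the LHC or the FCC will constrain the whole class of dark sectors \eqref{eq:L} without further event generation.

\end{document}
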